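\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Distance to the cases of equality in strong subadditivity\\ and the Data Processing Inequality}
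\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a tripartite state with conditional mutual information $I=I(A:C|B)<1$ lies within squared Hellinger distance $O\big((1+S(B))/\log(1/I)\big)$ of an exact quantum Markov chain. The constant is absolute, and no assumption is made on dimensions or spectra. This solves a problem raised by Ibinson, Linden and Winter, for which only a compactness bound was known. A logarithm is unavoidable: no bound that is polynomial in $I$ and in the dimensions can hold, even when $A$ and $C$ are classical bits. For fixed $d=\dim B$ we show that $I$ does dominate a power of the distance, and that the optimal power is of order $d$. We obtain corresponding upper bounds on the distance to the cases of equality in the Data Processing Inequality.
\end{abstract}

\section{Introduction}

The relative entropy $S(\rho\|\sigma)=\Tr[\rho(\log\rho-\log\sigma)]$ of two density matrices goes back to Umegaki \cite{U62}. Lindblad \cite{L75} showed that no quantum channel can increase it. This is the {\em Data Processing Inequality} (DPI). By Stinespring's theorem, the essential case is that of a partial trace: for states on $B\otimes C$,
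\begin{equation}\label{dpi}
S(\rho_B\|\sigma_B)\le S(\rho\|\sigma)\ .
\end{equation}
An equivalent statement is the {\em strong subadditivity} (SSA) of the von Neumann entropy, due to Lieb and Ruskai \cite{LR73}: for every state $\rho$ on $A\otimes B\otimes C$,
\begin{equation}\label{ssa}
I(A:C|B)_\rho:=S(\rho_{AB})+S(\rho_{BC})-S(\rho_B)-S(\rho)\ge0\ .
\end{equation}

The states that give equality in \eqref{ssa} are called {\em quantum Markov chains}, and there are two ways to describe them. By Petz's theorem \cite{P86}, they are the states $\mu$ that solve a recovery equation $\mu=\sR(\mu_{AB})$ for some channel $\sR$ from $B$ to $B\otimes C$. Hayden, Jozsa, Petz and Winter \cite{HJPW}, using a theorem of Koashi and Imoto \cite{KI02}, found all the solutions. They are given by
\begin{equation}\label{markov}
B=\bigoplus_jK_j\otimes Q_j\ ,\qquad \mu=\bigoplus_jp_j\,\alpha_j\otimes\beta_j\ ,
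\end{equation}
where $p$ is a probability vector, $\alpha_j$ is a state on $A\otimes K_j$ and $\beta_j$ is a state on $Q_j\otimes C$.

What remains of these descriptions when equality only nearly holds? The first one is stable. Fawzi and Renner \cite{FR15} proved that for every $\rho$ there is a channel $\sR$ from $B$ to $B\otimes C$ with
\begin{equation}\label{FR}
\|\sR(\rho_{AB})-\rho\|_1\le2\,I(A:C|B)_\rho^{1/2}\ ,
\end{equation}
and explicit channels were found in \cite{W15,JRSWW}. Carlen and Vershynina proved power law bounds, with constants depending on the spectra, for Petz's own recovery map. They treated the relative entropy in \cite{CV17A} and a broad class of quasi-entropies in \cite{CV17B}. These results say that a near optimizer nearly solves the recovery equation. They do not say that it is near a solution.

Much less is known about this second question. Classically, $I(A:C|B)$ equals the relative entropy distance to the set of Markov chains. Ibinson, Linden and Winter \cite{ILW} showed in 2006 that the quantum distance can be much larger, and they left open the problem of bounding it from above. The antisymmetric states of Christandl, Schuch and Winter \cite{CSW} show that any bound must involve the size of the system. Salzmann, Bergh and Datta \cite{SBD} proved by compactness that there is some bound depending on the three dimensions, and asked for an explicit one. For several related fixed point problems with error $\eps$ they obtained bounds of the form ${\rm const}\cdot(\dim)^b\eps^a$. They also showed that such bounds can fail when a local channel has to be approximated together with the state; that example is classical, so it gives no obstruction for Markov chains. The problem is listed as open in the recent survey \cite{RRBLT}.

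In this paper we solve it. Let $\dist(\rho)$ be the Hellinger distance from $\rho$ to the set of Markov chains, where, as in \cite{ILW}, $B$ may be embedded in a larger space (Definition~\ref{def:dist}). We prove in Corollary~\ref{cor:ssa} that there is an absolute constant $\kappa$ such that for every state $\rho$,
\begin{equation}\label{intro1}
I(A:C|B)_\rho\ \ge\ \exp\left(-\kappa\,\frac{1+S(\rho_B)}{\dist(\rho)^2}\right)\ .
\end{equation}
For example, if $B$ consists of $n$ qubits and $I(A:C|B)\le2^{-Mn}$, then $\rho$ is within trace distance $O(M^{-1/2})$ of a state of the form \eqref{markov}, however large $A$ and $C$ are. We also prove that, with $d=\dim B$ and a constant $\kappa_d>0$ depending only on $d$,
\begin{equation}\label{intro2}
I(A:C|B)_\rho\ \ge\ \kappa_d\,\dist(\rho)^{256\,d}\ .
\end{equation}
If $B$ may not be enlarged, both bounds hold with the powers of the distance doubled.

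These bounds are far weaker than \eqref{FR}, and they have to be. In Theorem~\ref{thm:path} we exhibit, for all $d\ge2$ and $0<t\le1/4$, a state with classical bits $A$ and $C$ for which
\begin{equation}\label{intro3}
I(A:C|B)_\rho\le2\,(2t)^{2d}\qquad{\rm and}\qquad\dist(\rho)\ge{\rm const}\cdot t/d\ .
\end{equation}
Thus the optimal power in \eqref{intro2} lies between $2d$ and $256d$, and no bound of the form ${\rm const}\cdot(\dim)^bI^a$ is possible. Two quantitative points remain open. The best power of the distance in \eqref{intro1} lies between $1$ and $2$, and the best growth in $S(\rho_B)$ lies between logarithmic and linear.

Koashi and Imoto obtained the exact decomposition by repeatedly splitting invariant operators into their positive and negative parts. We use the same splitting, but measure approximate invariance with a Dirichlet form, for which each splitting costs only an absolute constant factor. The number of steps is limited by an entropy that decreases along the way, a device familiar from regularity lemmas \cite{T06} and de Finetti theorems \cite{BH17}. In related work, Kitaev \cite{K24} extracts an exact algebra from a channel that is almost idempotent in the completely bounded norm, and Alekseev, Liu and Thom \cite{ALT} extract exact algebras from approximate commutants with a spectral gap in the tracial setting. Neither hypothesis is available here.

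All Hilbert spaces are finite dimensional, logarithms are natural, and inverses are taken on supports. Identity operators and identity maps on tensor factors are suppressed. We write $x\lesssim y$ if $x$ is at most an absolute constant times $y$, and $x\lesssim_dy$ if the constant may depend on $d$.

\section{The distance to Markov chains}

The {\em Hellinger distance} between positive operators is $h(\rho,\sigma)=\|\rho^{1/2}-\sigma^{1/2}\|_2$, where $\|\cdot\|_p$ is the Schatten norm. By Lieb's concavity theorem \cite{L73}, $h^2$ is jointly convex and does not increase under channels. For states one has
\begin{equation}\label{hel}
h(\rho,\sigma)^2\le\|\rho-\sigma\|_1\le2h(\rho,\sigma)\qquad{\rm and}\qquad h(\rho,\sigma)^2\le S(\rho\|\sigma)\ .
\end{equation}
The first of these is the Powers--St\o rmer inequality \cite{PS70}, which holds for all positive operators. The last follows from $S(\rho\|\sigma)\ge-2\log\Tr[\rho^{1/2}\sigma^{1/2}]$. We also use the Araki--Yamagami inequality \cite{AY81}: for operators $X,Y$ between the same two spaces,
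\begin{equation}\label{AY}
\max\{h(X^*X,Y^*Y),\,h(XX^*,YY^*)\}\le\sqrt2\,\|X-Y\|_2\ .
\end{equation}
We write $|X|=(X^*X)^{1/2}$, and $\hat\omega=\omega/\Tr\omega$ for nonzero $\omega\ge0$. If $\rho$ is a state, the triangle inequality gives $h(\rho,\hat\omega)\le2h(\rho,\omega)$. Finally, by the Alicki--Fannes inequality \cite{AF04}, the conditional entropy of a $d$-dimensional system changes by $O(\eta\log(2d/\eta))$ when the state changes by $\eta\le1$ in trace norm, whatever the size of the conditioning system.

\begin{definition}\label{def:dist}
For a state $\rho$ on $A\otimes B\otimes C$, let $\dist(\rho)$ be the infimum of $h(Z\rho Z^*,\mu)$ over all isometries $Z:B\to\widehat B$ and all Markov chains $\mu$ on $A\otimes\widehat B\otimes C$. Let $\dist_0(\rho)$ be the minimum of $h(\rho,\mu)$ over all Markov chains on $A\otimes B\otimes C$ itself.
\end{definition}

\begin{lemma}\label{lm:enlarge}
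For every state $\rho$, $\dist(\rho)\le\dist_0(\rho)\lesssim\dist(\rho)^{1/2}$.
\end{lemma}

\begin{proof}
Only the second bound needs proof. Regard $B$ as a $d$-dimensional subspace of $\widehat B$, with projection $P$, and let $\mu$ be a Markov chain with $h(\rho,\mu)=\eta$. We may assume $\eta\le1/4$. Since $\|(\one-P)\mu^{1/2}\|_2\le\eta$, the $d$ largest eigenvalues of $\mu_{\widehat B}$ have sum at least $1-\eta^2$.

By \eqref{markov}, the eigenvalues of $\mu_{\widehat B}$ are $p_ja_{jk}b_{jl}$, with product eigenvectors, where $(a_{jk})_k$ and $(b_{jl})_l$ are nonincreasing probability vectors. Let $D$ be the set of the $d$ triples $(j,k,l)$ with the largest eigenvalues, ties being broken in favor of smaller $k+l$. Then $D$ is closed under lowering $k$ or $l$. Put $\eta_j^2=\sum_{k,l:\,(j,k,l)\notin D}a_{jk}b_{jl}$, so that $\sum_jp_j\eta_j^2\le\eta^2$.

For each $j$ with $\eta_j<1$, let $k_j$ and $l_j$ be the largest indices with $\sum_{k\ge k_j}a_{jk}>\eta_j$ and $\sum_{l\ge l_j}b_{jl}>\eta_j$. The set $\{k\ge k_j,\,l\ge l_j\}$ has weight greater than $\eta_j^2$, so it meets $D$. Hence the rectangle $\{k\le k_j,\,l\le l_j\}$ lies in $D$. Let $P'$ project onto the span of the eigenvectors in all these rectangles. Then $P'$ has rank at most $d$, $P'\mu P'$ is a multiple of a Markov chain, and
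$$\|(\one-P')\mu^{1/2}\|_2^2\le2\sum_jp_j\eta_j\le2\eta\ .$$
Choose an isometry $U:\ran P'\to B$ with $PP'=U|PP'|$. Since $(P'-|PP'|)^2\le P'(\one-P)P'$, we have $\|(U-\one)P'\mu^{1/2}\|_2\le2\|(\one-P)P'\mu^{1/2}\|_2\lesssim\eta^{1/2}$. Therefore $\|UP'\mu^{1/2}-\rho^{1/2}\|_2\lesssim\eta^{1/2}$. By \eqref{AY}, the normalization of $UP'\mu P'U^*$ is the required Markov chain.
\end{proof}

\section{Dirichlet forms}

We equip the algebra $\cB(B)$ of operators on $B$ with the Hilbert--Schmidt inner product.

\begin{definition}
A {\em Dirichlet form} on $\cB(B)$ is a quadratic form $\cE(\xi)=\langle\xi,\cL\xi\rangle$, where $\cL={\rm id}-\cT$ and $\cT$ is a completely positive self-adjoint contraction. For a rectangular block matrix $\xi$ with entries in $\cB(B)$, $\cE(\xi)$ denotes the sum of the values of $\cE$ on the entries.
\end{definition}

Clearly $0\le\cE(\xi)\le2\|\xi\|_2^2$ and $\cE(\xi^*)=\cE(\xi)$. The first two parts of the next lemma are standard in the theory of noncommutative Dirichlet forms \cite{DL92,C97}.

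\begin{lemma}\label{lm:mod}
Let $\cE$ be a Dirichlet form.

\smallskip\noindent{\it (1)} If $\xi=\xi^+-\xi^-$ is the decomposition of a self-adjoint block matrix into its positive and negative parts, then $\cE(|\xi|)\le\cE(\xi^+)+\cE(\xi^-)\le\cE(\xi)$.

\smallskip\noindent{\it (2)} For every block matrix $\xi$, $\cE(|\xi|)+\cE(|\xi^*|)\le2\cE(\xi)$.

\smallskip\noindent{\it (3)} If $\zeta_r,\eta_k\in\cB(B)$ satisfy $\sum_r\zeta_r^*\zeta_r=\sum_k\eta_k\eta_k^*=\omega$, then
$$\sum_{r,k}\cE(\zeta_r\omega^{-1/2}\eta_k)\le2\sum_r\cE(\zeta_r)+2\sum_k\cE(\eta_k)\ .$$
\end{lemma}

\begin{proof}
By complete positivity, $\langle\xi^+,\cL\xi^-\rangle=-\langle\xi^+,\cT\xi^-\rangle\le0$, which gives (1). For (2), apply (1) to $\left(\begin{smallmatrix}0&\xi\\ \xi^*&0\end{smallmatrix}\right)$, whose modulus is $|\xi^*|\oplus|\xi|$. For (3), let $\xi$ be the column with entries $\zeta_r$ and $\eta_k^*$. The operators $2^{-1/2}\zeta_r\omega^{-1/2}\eta_k$ and their adjoints are among the entries of $|\xi^*|=\xi(2\omega)^{-1/2}\xi^*$. Now use (2).
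\end{proof}

Although $\cL$ has $d^2$ eigenvalues when $\dim B=d$, they can occupy only $O(d)$ widely separated scales. This is the source of the power in \eqref{intro2}.

\begin{lemma}\label{lm:gap}
Let $\dim B=d$ and $0<\eps_0<1$. For every Dirichlet form on $\cB(B)$ there is an interval $(a,b)\subset(\eps_0,1)$ that contains no eigenvalue of $\cL$ and satisfies $a/b\lesssim_d\eps_0^{1/(2d)}$.
\end{lemma}

\begin{proof}
We first show that a strictly increasing chain of nonzero completely positive orthogonal projections on $\cB(B)$ has at most $2d-1$ members. Let $P$ be such a projection and put $g=P(\one)$. By positivity, all elements of $\ran P$ live on the support of $g$. On that support, $x\mapsto g^{-1/2}P(g^{1/2}xg^{1/2})g^{-1/2}$ is unital, completely positive and idempotent, and it preserves the faithful functional $\Tr[g^2x]$. The fixed points of a unital completely positive map with a faithful invariant state form a $*$-algebra. Hence $\cA_P:=g^{-1/2}(\ran P)g^{-1/2}$ is a $*$-algebra.

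Suppose $P_1\le P_2$, and put $v=g_2^{-1/2}g_1^{1/2}$. Then $v\cA_{P_1}v^*\subset\cA_{P_2}$, and in particular $vv^*\in\cA_{P_2}$. Thus $u=(vv^*)^{-1/2}v$, which is an isometry on the support of $g_1$, satisfies $u\cA_{P_1}u^*\subset\cA_{P_2}$. The inclusion is proper if $P_1\ne P_2$.

Define $\ell(\bigoplus_iM_{k_i}(\C))=\sum_i(2k_i-1)$. If $\bigoplus_iM_{k_i}(\C)$ is embedded in $\bigoplus_jM_{n_j}(\C)$ with multiplicities $m_{ij}$, then $n_j\ge\sum_im_{ij}k_i$. So $2n_j-1\ge\sum_im_{ij}(2k_i-1)$, with equality only if the $j$th block is filled by a single copy of one $M_{k_i}(\C)$. Since $\sum_jm_{ij}\ge1$, summing over $j$ shows that $\ell$ increases strictly under proper inclusions. As $1\le\ell(\cA_P)\le2d-1$, the claim follows.

The eigenvalues of $\cL$ cut $(\eps_0,1)$ into at most $d^2+1$ intervals $(a,b)$. There is an $R_d\ge1$, depending only on $d$, such that at most $2d$ of these have $b/a>R_d$. Otherwise there would be a sequence of forms, each with $2d+1$ such intervals, along which all the ratios tend to infinity. The spectral projection of $\cL$ onto $[0,a]$ differs in norm from the completely positive map $e^{-t\cL}$ by at most $\max\{ta,e^{-tb}\}$, which tends to zero for $t=(ab)^{-1/2}$. A subsequence would therefore give a strictly increasing chain of $2d+1$ completely positive orthogonal projections, which is impossible. The ratios $b/a$ have product $1/\eps_0$, so the largest one, $R$, satisfies $R^{2d}R_d^{d^2+1}\ge1/\eps_0$.
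\end{proof}

We now attach a Dirichlet form to a channel. For the rest of this section, $\sigma$ is an invertible state on $B$, $\Psi$ is a channel on $B$ with $\Psi(\sigma)=\sigma$, and
$$s:=1+S(\sigma)\ .$$
Let $\Psi^\dagger$ be the adjoint of $\Psi$, let $\Delta(\xi)=\sigma\xi\sigma^{-1}$ be the modular operator, and put
$$\Theta_0(\xi)=\Psi^\dagger(\xi\sigma^{-1/2})\sigma^{1/2}\ ,\qquad\Theta_z=\Delta^z\Theta_0\Delta^{-z}\ .$$
By the Schwarz inequality for $\Psi^\dagger$, both $\Theta_0$ and $\Theta_{1/2}$ are contractions. By the three lines theorem, so is $\Theta_z$ for $0\le\Re z\le1/2$. The map $\Theta_{1/4}(\xi)=\sigma^{1/4}\Psi^\dagger(\sigma^{-1/4}\xi\sigma^{-1/4})\sigma^{1/4}$ is completely positive, and so is its adjoint. Hence
\begin{equation}\label{form}
\cE(\xi)=\|\xi\|_2^2-\Re\langle\xi,\Theta_{1/4}\xi\rangle
\end{equation}
is a Dirichlet form, and $\cE(\sigma^{1/2})=0$. The next two lemmas pass from $\Psi$ to $\cE$ and back. They use interpolation in the manner of \cite{W15,JRSWW}; a trace function like the function $G$ below appears in \cite{KT13}.

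\begin{lemma}\label{lm:in}
Let $\tau$ be a state on $A\otimes B$ with $\tau_B=\sigma$ and $\|\Psi(\tau)-\tau\|_1\le\eta^2$, where $\eta>0$. Then $\cE(\tau^{1/2})\lesssim s\eta$.
\end{lemma}

\begin{proof}
We may assume that $\eta\le1/2$. Mixing in a small multiple of $\one_A\otimes\sigma$, we may also assume that $\tau$ is invertible. Let $\tilde\tau=\eta\sum_{n\ge0}(1-\eta)^n\Psi^n(\tau)$. This state has the same marginals as $\tau$. Since $\|\Psi^n(\tau)-\tau\|_1\le n\eta^2$, it satisfies
\begin{equation}\label{resolv}
\|\tilde\tau-\tau\|_1\le\eta\ ,\qquad\tilde\tau=\eta\tau+(1-\eta)\Psi(\tilde\tau)\ .
\end{equation}
Consider the entire function
$$G(z)=\Tr\big[\tilde\tau^z\,\sigma^{-z/2}\,\Psi(\sigma^{z/2}\tilde\tau^{1-z}\sigma^{z/2})\,\sigma^{-z/2}\big]\ .$$
On $\Re z=0$ we have $|G|\le1$ because $\Psi$ contracts the trace norm. On $\Re z=1$ we have $|G|\le1$ because $x\mapsto\sigma^{-1/2}\Psi(\sigma^{1/2}x\sigma^{1/2})\sigma^{-1/2}$ is unital and completely positive, and so contracts the operator norm. Thus $u=1-\Re G$ is harmonic and nonnegative between these lines, with $u(0)=0$ and $u(1/2)=\cE(\tilde\tau^{1/2})$. Harnack's inequality in the disc $|z-1/2|<1/2$ gives $u(x)\ge x\,u(1/2)$ for $0<x<1/2$. The terms with $\log\sigma$ cancel in $G'(0)$, and so
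$$\cE(\tilde\tau^{1/2})\le-G'(0)=\Tr[(\tilde\tau-\Psi(\tilde\tau))\log\tilde\tau]=S(\Psi(\tilde\tau)\|\tilde\tau)+S(\Psi(\tilde\tau))-S(\tilde\tau)\ .$$
By \eqref{resolv}, the relative entropy is at most $-\log(1-\eta)\le2\eta$. By \eqref{resolv} and concavity,
$$S(\Psi(\tilde\tau))-S(\tilde\tau)\le\eta\big(S(\Psi(\tilde\tau))-S(\tau)\big)\le2\eta S(\sigma)\ ,$$
since any state with marginals $\tau_A$ and $\sigma$ has entropy within $S(\sigma)$ of $S(\tau_A)$. Finally, $\cE(\tau^{1/2})\le2\cE(\tilde\tau^{1/2})+4h(\tau,\tilde\tau)^2\le4s\eta+4\eta$.
\end{proof}

\begin{lemma}\label{lm:out}
Let $V:B\to B\otimes E$ be a Stinespring isometry of $\Psi$. Let $W:B\to K\otimes B$ be an isometry, regarded as a column with entries in $\cB(B)$, and put $\bar\omega=\Tr_K[W\sigma W^*]$. Then, with $VW$ and $WV$ both mapping $B$ to $K\otimes B\otimes E$,
$$\|(VW-WV)\sigma^{1/2}\|_2^2\lesssim s\,\cE(W\sigma^{1/2})^{1/2}+\|\bar\omega-\sigma\|_1\ .$$
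\end{lemma}

\begin{proof}
The quadratic form $q(\xi)=\|\xi\|_2^2-\Re\langle\xi,\Theta_0\xi\rangle$ satisfies $0\le q(\xi)\le2\|\xi\|_2^2$. Take $\xi=W\sigma^{1/2}$. Since $\Psi^\dagger(x)=V^*xV$, the quantity to be estimated equals $2q(\xi)$.

The function $1-\Re\langle\xi,\Theta_z\xi\rangle$ is bounded, harmonic and nonnegative on $0\le\Re z\le1/2$. It equals $q(\Delta^{-it}\xi)$ at $z=it$ and $\cE(\xi)$ at $z=1/4$. The Poisson formula for the strip gives
$$\int_{-\infty}^\infty q(\Delta^{-it}\xi)\frac{{\rm d}t}{\cosh2\pi t}\le\cE(\xi)\ .$$
So for each $0<\theta\le1$ there is a $t$ with $|t|\le\theta$ and $q(\Delta^{-it}\xi)\lesssim\cE(\xi)/\theta$. Using $|e^{ix}-1|^2\le2|x|$,
$$\|\Delta^{-it}\xi-\xi\|_2^2\le2\Tr\big[(\bar\omega+\sigma)|\sigma^{it}-\one|^2\big]\le8\theta S(\sigma)+8\|\bar\omega-\sigma\|_1\ .$$
Hence $q(\xi)\lesssim\cE(\xi)/\theta+\theta s+\|\bar\omega-\sigma\|_1$. Let $\theta$ tend to $(\cE(\xi)/2)^{1/2}$.
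\end{proof}

\section{Stability of the cases of equality}

Our main theorem says that an approximate solution of the recovery equation is close to an exact solution. The recovery channel is arbitrary.

\begin{theorem}\label{thm:main}
Let $\rho$ be a state on $A\otimes B\otimes C$, let $d=\dim B$, and let $0<\eps<1$. Suppose that some channel $\sR$ from $B$ to $B\otimes C$ satisfies $\|\sR(\rho_{AB})-\rho\|_1\le\eps$. Then
\begin{equation}\label{main1}
\dist(\rho)^2\lesssim\frac{1+S(\rho_B)}{\log(1/\eps)}
\end{equation}
and
\begin{equation}\label{main2}
\dist(\rho)\lesssim_d\eps^{1/(128d)}\ .
\end{equation}
\end{theorem}

We prove this in Section~\ref{sec:proof}. The constant in \eqref{main1} can be computed from the proof. The one in \eqref{main2} depends on the compactness argument in Lemma~\ref{lm:gap}.

\begin{corollary}\label{cor:ssa}
Let $\rho$ be a state with $I:=I(A:C|B)_\rho\in(0,1)$, and let $d=\dim B$. Then
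$$\dist(\rho)^2+\dist_0(\rho)^4\lesssim\frac{1+S(\rho_B)}{\log(1/I)}\qquad{\rm and}\qquad\dist(\rho)^{256d}+\dist_0(\rho)^{512d}\lesssim_dI\ .$$
\end{corollary}

\begin{proof}
Both distances are at most $\sqrt2$, so we may assume $I\le1/16$. By \eqref{FR}, Theorem~\ref{thm:main} applies with $\eps=2I^{1/2}\le I^{1/4}$. Lemma~\ref{lm:enlarge} then gives the bounds on $\dist_0$.
\end{proof}

This proves \eqref{intro1} and \eqref{intro2}, which are trivial for $I\ge1$. By \eqref{hel}, it also bounds the trace distance considered in \cite{SBD}. Together with the next corollary, it bounds the relative entropy distance considered in \cite{ILW}.

\begin{corollary}\label{cor:rel}
In the setting of Corollary~\ref{cor:ssa}, let $\eta=\dist_0(\rho)$. There is a Markov chain $\mu'$ on $A\otimes B\otimes C$ with $S(\rho\|\mu')-I\lesssim\eta\log(2d/\eta)$.
\end{corollary}

\begin{proof}
Take the decomposition \eqref{markov} of a nearest Markov chain $\mu$. Measuring the index $J$ and discarding one factor gives systems $KJ=\bigoplus_jK_j$ and $QJ=\bigoplus_jQ_j$ of dimension at most $d$. As in \cite{ILW}, obtain $\mu'$ from $\rho$ by measuring $J$ and replacing each conditional state by the product of its marginals on $A\otimes K_j$ and $Q_j\otimes C$. Then $S(\rho\|\mu')=S(AKJ)+S(QJC)-S(J)-S(ABC)$, so
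$$S(\rho\|\mu')-I=S(KJ|A)+S(QJ|C)-S(J)-S(B|A)-S(B|C)+S(B)\ .$$
The right side vanishes when it is evaluated in $\mu$ instead of $\rho$. If $\eta\le1/2$, apply the Alicki--Fannes inequality to each term. Otherwise bound each term by $\log d$.
\end{proof}

We turn to the DPI. Recall that Petz's quasi-entropies $S_f$, for operator monotone decreasing $f$, also satisfy \eqref{dpi}, and indeed do not increase under any channel \cite{P86q}.

\begin{corollary}\label{cor:dpi}
Let $\rho$ and $\sigma$ be states on $B\otimes C$ and let $0<\eps<1$. Assume one of the following.

\smallskip\noindent{\it (1)} $S(\rho\|\sigma)<\infty$ and $S(\rho\|\sigma)-S(\rho_B\|\sigma_B)\le\eps$.

\smallskip\noindent{\it (2)} Some channel $\sR$ satisfies $\|\sR(\rho_B)-\rho\|_1\le\eps$ and $\|\sR(\sigma_B)-\sigma\|_1\le\eps$.

\smallskip\noindent Then there are an isometry $Z:B\to\widehat B$ and states $\rho',\sigma'$ on $\widehat B\otimes C$ such that $S_f(\rho'\|\sigma')=S_f(\rho'_{\widehat B}\|\sigma'_{\widehat B})$ for all such $f$, and
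$$h(Z\rho Z^*,\rho')^2+h(Z\sigma Z^*,\sigma')^2\lesssim\frac{1+S(\rho_B)+S(\sigma_B)}{\log(1/\eps)}\ .$$
\end{corollary}

\begin{proof}
Let $A=\C^2$ and consider $\frac12(|0\rangle\langle0|\otimes\rho+|1\rangle\langle1|\otimes\sigma)$. Put $\omega=(\rho+\sigma)/2$, so that $S(\omega_B)\le1+S(\rho_B)+S(\sigma_B)$. In case (1), the identity
$$\tfrac12\big(S(\rho\|\sigma)-S(\rho_B\|\sigma_B)\big)=I(A:C|B)+S(\omega\|\sigma)-S(\omega_B\|\sigma_B)$$
gives $I(A:C|B)\le\eps$, and we use Corollary~\ref{cor:ssa}. In case (2) we use Theorem~\ref{thm:main}. Dephasing $A$ in the resulting Markov chain does not increase the distance. The two diagonal blocks then have the form $\bigoplus_j\alpha_{j,a}\otimes\beta_j$, $a=0,1$, with the same $\beta_j$. After an arbitrarily small perturbation both are nonzero; let $\rho'$ and $\sigma'$ be their normalizations. The channel that measures $j$, discards $Q_j$ and prepares $\beta_j$ recovers both from their marginals. So every $S_f$ is preserved.
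\end{proof}

\begin{remark}
For invertible states, the results of \cite{CV17B} bound the error of the Petz map by a constant times a power of $S_f(\rho\|\sigma)-S_f(\rho_B\|\sigma_B)$. The functions $f$ covered there include those that give the R\'enyi relative entropies of order $\alpha\in(0,1)$. Case (2) turns each such estimate into a bound on the distance to the cases of equality. The spectrum dependent constants of \cite{CV17B} then appear only inside the logarithm.
\end{remark}

\section{Examples}

The first example shows that a logarithm is needed in \eqref{main1} and that the power in \eqref{main2} has the right order. The second, which is known, shows that the entropy cannot be dropped.

\subsection{A particle on a path}

Let $B=\C^d$ with $d\ge2$, and let $T=\sum_{k=1}^{d-1}|k+1\rangle\langle k|$. Put
$$H=T+T^*\ ,\qquad X=|1\rangle\langle1|\ ,\qquad Y=|d\rangle\langle d|\ ,\qquad H_{ac}=H+aX+cY\ .$$
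For $|a|,|c|\le1$, the row sums show that $\|H_{ac}\|\le2$. For $0<t\le1/4$ define the state
\begin{equation}\label{path}
\rho=\frac1{4d}\sum_{a,c=\pm1}|a\rangle\langle a|\otimes(\one+tH_{ac})\otimes|c\rangle\langle c|\ .
\end{equation}

\begin{theorem}\label{thm:path}
The state \eqref{path} satisfies $I(A:C|B)_\rho\le2(2t)^{2d}$. On the other hand, $\|Z\rho Z^*-\mu\|_1\gtrsim t/d$ for every isometry $Z:B\to\widehat B$ and every Markov chain $\mu$. In particular $\dist(\rho)\gtrsim t/d$.
\end{theorem}

\begin{proof}
With $g(x)=(1+x)\log(1+x)=x+\sum_{n\ge2}\frac{(-x)^n}{n(n-1)}$, we have
$$I(A:C|B)_\rho=\frac1{4d}\sum_{a,c=\pm1}\Tr\big[g(tH_{ac})-g(tH_{a0})-g(tH_{0c})+g(tH_{00})\big]\ .$$
The number $\Tr[H_{ac}^n-H_{a0}^n-H_{0c}^n+H_{00}^n]$ is a sum over closed walks of length $n$ that use the loops at both ends of the path. It vanishes for $n<2d$, and its modulus is always at most $4d\,2^n$. Hence $I(A:C|B)_\rho\le4(2t)^{2d}/(2d-1)\le2(2t)^{2d}$.

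For the lower bound, regard $B$ as a subspace of $\widehat B$ and extend operators on $B$ by zero. Suppose that $\|\rho-\mu\|_1\le\eta t/d$ for a Markov chain $\mu$. We derive a contradiction when $\eta$ is a small enough absolute constant. Let $\mathsf a$ and $\mathsf c$ be the diagonal $\pm1$ observables on $A$ and $C$, and put
$$M=d\,\Tr_{AC}\mu\ ,\quad M_A=d\,\Tr_{AC}[\mathsf a\mu]\ ,\quad M_C=d\,\Tr_{AC}[\mathsf c\mu]\ ,\quad M_0=\one_B+tH\ .$$
Then
\begin{equation}\label{close}
\max\{\|M-M_0\|_1,\ \|M_A-tX\|_1,\ \|M_C-tY\|_1\}\le\eta t\ .
\end{equation}
Apply \eqref{markov} on the support of $M$, and let $\cA=\bigoplus_j\cB(K_j)\otimes\one$, with commutant $\cA'$. Then $M^{-1/2}M_AM^{-1/2}\in\cA$ and $M^{-1/2}M_CM^{-1/2}\in\cA'$. Both algebras are invariant under $\Delta_M(x)=MxM^{-1}$, and hence under all functions of $\Delta_M$.

By \eqref{close}, $M$ has $d$ eigenvalues in $[1/3,2]$, and the others are below $1/20$. Let $\Pi$ be the spectral projection for the first group, and let $F$ be the spectral projection of $\Delta_M$ onto $[1/6,6]$. For every $x$, the operator $F(x)$ commutes with $\Pi$, and $\Pi F(x)\Pi=\Pi x\Pi$. Since $F$ preserves $\cA$ and $\cA'$, it follows that $\Pi\cA\Pi$ commutes with $\Pi\cA'\Pi$. Put $N=\Pi M^{-1/2}$, $x=NM_AN/t$ and $y=NM_CN/t$. Then
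\begin{equation}\label{comm}
[M^{ir}xM^{-ir},\,y]=0\qquad\text{for all real }r\ .
\end{equation}

Next, $\|(\one-\Pi)\one_B\|\le2\|(\one-\Pi)M_0\|\le\frac1{10}\|(\one-\Pi)\one_B\|+2\eta t$, so $\|(\one-\Pi)\one_B\|\le\eta$. By \eqref{close}, $x$ is within $3\eta$ of the rank one operator $NXN$, whose norm is at least $(1-\eta^2)/2$. So the largest eigenvalue of $x$ is simple, and it has an eigenvector $u$ with $\|u-N|1\rangle\|\lesssim\eta$. Arguing in the same way for $y$, we obtain eigenvectors $u,v\in\ran\Pi$ with
\begin{equation}\label{ends}
\|M^{1/2}u-|1\rangle\|\lesssim\eta\ ,\qquad\|M^{1/2}v-|d\rangle\|\lesssim\eta\ .
\end{equation}
By \eqref{comm}, the projections onto $M^{ir}u$ and $v$ commute, so these vectors are parallel or orthogonal. By \eqref{ends} they are not parallel at $r=0$. By continuity they are orthogonal for all $r$.

The projection $R$ onto the span of the vectors $M^{ir}u$ therefore commutes with $M$ and satisfies $Ru=u$ and $Rv=0$. By \eqref{ends}, $\Tr[R(X-Y)]\ge1/2$. However, the current operator $J=(T-T^*)/2$ satisfies $\|J\|\le1$ and $[H,J]=X-Y$. Since $\Tr[R[M,J]]=0$,
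$$t\,\Tr[R(X-Y)]=\Tr\big[R\,[M_0-M,J]\big]\le2\eta t\ .$$
This is a contradiction for small $\eta$.
\end{proof}

Letting $t\to0$ shows that an inequality $I\ge\kappa_d\dist(\rho)^p$ requires $p\ge2d$. Taking $t=1/4$ instead gives $I\le2^{-d}$, so that
$$\dist(\rho)\gtrsim\frac1d\gtrsim\frac1{\log(1/I)}\qquad{\rm while}\qquad S(\rho_B)\le\log d\le1+\log\log(1/I)\ .$$
Hence $\dist(\rho)^2$ in \eqref{intro1} cannot be replaced by $\dist(\rho)^p$ with $p<1$. Nor is there any bound $\dist(\rho)\le{\rm const}\cdot d^{\,b}I^a$ with fixed $a,b>0$.

\subsection{Antisymmetric states}

Following \cite{CSW}, take the antisymmetric unit vector in $(\C^n)^{\otimes n}$ with $n=2k+2$. Let $A$ and $C$ be one factor each, and let $B$ consist of $k$ further factors. Any $m$ factors have entropy $\log\binom nm$. Hence $S(\rho_B)\le n$ and $I(A:C|B)=2\log\frac{k+2}{k+1}\le4/n$. The swap of $A$ and $C$ has expectation $-1$ in $\rho$. It has nonnegative expectation in any Markov chain $\mu$, because $\mu_{AC}$ is separable. So $\dist(\rho)\ge1/2$, and the factor $1+S(\rho_B)$ in \eqref{intro1} cannot be replaced by one that is $o(\log S(\rho_B))$.

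\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $\sigma=\rho_B$, $\tau=\rho_{AB}$ and $s=1+S(\sigma)$.

We first arrange that the recovery channel preserves $\sigma$ exactly, by a construction from \cite{DR09}. Let $\sigma'=\Tr_C\sR(\sigma)$, $\lambda=\sigma+(\sigma'-\sigma)^+$ and $G=\sigma^{1/2}\lambda^{-1/2}$. Since $\lambda\ge\sigma$ and $\lambda\ge\sigma'$, $G$ is a contraction with $G\sigma'G^*\le\sigma$, and
$$\|(G-\one)\sigma'^{1/2}\|_2\le\|(G-\one)\lambda^{1/2}\|_2=h(\sigma,\lambda)\le\eps^{1/2}\ .$$
Let $\Gamma(x)=GxG^*+\Tr[(\one-G^*G)x]\,\sigma''$, where $\sigma''$ is the normalization of $\sigma-G\sigma'G^*$, or $\sigma''=\sigma$ if this difference vanishes. The channel $\Gamma$ maps $\sigma'$ to $\sigma$, and its outputs live on the support of $\sigma$. It moves any state with $B$-marginal $\sigma'$ by at most $4\eps^{1/2}$ in trace norm. We replace $\sR$ by $\Gamma\circ\sR$ and $B$ by the support of $\sigma$. This is harmless, because an isometry defined on the support extends to $B$ after enlarging $\widehat B$.

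Thus we may assume that $\sigma$ is invertible, that $\Psi:=\Tr_C\circ\,\sR$ fixes $\sigma$, and that
\begin{equation}\label{rec}
\|\sR(\tau)-\rho\|_1\le5\eps^{1/2}\ .
\end{equation}
Let $V$ be a Stinespring isometry of $\sR$, and hence of $\Psi$. Let $\cE$ be the form \eqref{form}. By \eqref{rec} and Lemma~\ref{lm:in},
\begin{equation}\label{eps0}
\eps_0:=\max\{\cE(\tau^{1/2}),\eps\}\lesssim s\,\eps^{1/4}\ .
\end{equation}

\subsection{Instruments}

By an {\em instrument} we mean a finite family $w=(w_{jk})$ in $\cB(B)$ with $\sum_{j,k}w_{jk}^*w_{jk}=\one$. We call $j$ the {\em label}. Adding zeros, we let $k$ run over a basis of one space $K$ for all labels. Let $W_j:B\to K\otimes B$ be the column $(w_{jk})_k$, and let $W$ be the isometry obtained by stacking the $W_j$. Define
$$\omega_j=\sum_kw_{jk}\sigma w_{jk}^*\ ,\qquad\nu_j=\sigma^{1/2}W_j^*W_j\sigma^{1/2}\ ,\qquad\tau_j=W_j\tau W_j^*\ .$$
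These operators have the same trace $p_j$. Moreover $\Tr_{AK}\tau_j=\omega_j$ and $\sum_j\nu_j=\sigma$. Terms of zero weight are omitted throughout. The {\em average output}, the {\em energy} and the {\em potential} of $w$ are
$$\bar\omega(w)=\sum_j\omega_j\ ,\qquad e(w)=\eps_0+\cE(W\sigma^{1/2})\ ,$$
\begin{equation}\label{pot}
\phi(w)=S(\sigma)+\sum_jp_j\big(2S(\hat\omega_j)-S(\hat\nu_j)\big)\ .
\end{equation}
By concavity of the entropy, $0\le\phi(w)\le3\log d$. The trivial instrument $w=(\one)$ has average output $\sigma$, energy $\eps_0$ and potential $2S(\sigma)<2s$.

Both parts of the theorem follow from the next lemma.

\begin{lemma}\label{lm:key}
For every instrument $w$ and every $\gamma>0$, at least one of the following holds.

\smallskip\noindent{\it (1)} There is an instrument $w'$ with $\bar\omega(w')=\bar\omega(w)$, $e(w')\le20\,e(w)$ and $\phi(w')\le\phi(w)-\gamma$.

\smallskip\noindent{\it (2)} $\dist(\rho)^2\lesssim\delta$, where $\delta:=\gamma+s\,e(w)^{1/2}+\|\bar\omega(w)-\sigma\|_1$.
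\end{lemma}

\begin{proof}
We assume that (1) fails and prove (2). Write $e=e(w)$. Lemma~\ref{lm:mod}(3), applied to the entries of $W\sigma^{1/2}$ and of $\tau^{1/2}$, gives $\cE(W\tau^{1/2})\le2e$. Now $W\tau^{1/2}W^*=|(W\tau^{1/2})^*|$ and $\tau_j^{1/2}=|(W_j\tau^{1/2})^*|$. Also $\omega_j^{1/2}$ is the modulus of the column $(\sigma^{1/2}w_{jk}^*)_k$. So Lemma~\ref{lm:mod}(2) gives
\begin{equation}\label{energies}
\cE(W\tau^{1/2}W^*)\le4e\ ,\qquad\sum_j\cE(\tau_j^{1/2})\le4e\ ,\qquad\sum_j\cE(\omega_j^{1/2})\le2e\ .
\end{equation}

\medskip\noindent{\bf Step 1: Competing instruments.}
Suppose that operators $\zeta_{jr}\in\cB(B)$ satisfy
\begin{equation}\label{admiss}
\sum_r\zeta_{jr}^*\zeta_{jr}=\omega_j\quad\text{for each }j\ ,\qquad\sum_{j,r}\cE(\zeta_{jr})\le8e\ .
\end{equation}
Since $\sigma$ is invertible, the range of $w_{jk}$ lies in the support of $\omega_j$. Hence the operators $\zeta_{jr}\omega_j^{-1/2}w_{jk}$ form an instrument $w'$, in which we may assign any label we like to each pair $(j,r)$. By Lemma~\ref{lm:mod}(3), $e(w')\le\eps_0+16e+2e\le20e$. The pair $(j,r)$ contributes $\zeta_{jr}\zeta_{jr}^*$ to the operator $\omega'$ of its label. It contributes $\Lambda_j(\zeta_{jr}^*\zeta_{jr})$ to the operator $\nu'$ of its label, where
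$$\Lambda_j(x)=\sum_k\sigma^{1/2}w_{jk}^*\,\omega_j^{-1/2}x\,\omega_j^{-1/2}w_{jk}\sigma^{1/2}\ .$$
This is the Petz map of the $j$th branch. It is a channel on the support of $\omega_j$, and $\Lambda_j(\omega_j)=\nu_j$.

In particular, let $\omega_j=\sum_r\omega_{jr}$ be decompositions into positive operators with traces $p_{jr}$ and with $\sum_{j,r}\cE(\omega_{jr}^{1/2})\le8e$. Take $\zeta_{jr}=\omega_{jr}^{1/2}$ and give each pair its own label. The average output is unchanged. With $\nu_{jr}=\Lambda_j(\omega_{jr})$, we have $\phi(w')=\phi(w)-2\chi+\chi'$, where
$$\chi=\sum_{j,r}p_{jr}S(\hat\omega_{jr}\|\hat\omega_j)\ ,\qquad\chi'=\sum_{j,r}p_{jr}S(\hat\nu_{jr}\|\hat\nu_j)\ .$$
The DPI gives $\chi'\le\chi$. Since (1) fails, all such decompositions satisfy
\begin{equation}\label{holevo}
\chi'\le\chi\le\gamma\ .
\end{equation}

\medskip\noindent{\bf Step 2: Each branch is nearly a product.}
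Let $(b_l)$ be an orthonormal basis of $\cB(A\otimes K)$ consisting of self-adjoint operators, and expand $\tau_j^{1/2}=\sum_lb_l\otimes x_{jl}$. The $x_{jl}$ are self-adjoint, $\sum_lx_{jl}^2=\omega_j$, and $\sum_l\cE(x_{jl})=\cE(\tau_j^{1/2})$. By \eqref{energies} and Lemma~\ref{lm:mod}(1), we may apply \eqref{holevo} to the decomposition of $\omega_j$ into the operators $(x_{jl}^\pm)^2$. By \eqref{hel}, this gives
$$\sum_{j,l,\pm}\big\|x_{jl}^\pm-\|x_{jl}^\pm\|_2\,\hat\omega_j^{1/2}\big\|_2^2\le\gamma\ .$$
So the squared distances from $\tau_j^{1/2}$ to the subspaces $\cB(A\otimes K)\otimes\hat\omega_j^{1/2}$ have sum at most $2\gamma$. The nearest point in the $j$th subspace is $z_j\otimes\hat\omega_j^{1/2}$, where $z_j=\Tr_B[\hat\omega_j^{1/4}\tau_j^{1/2}\hat\omega_j^{1/4}]$ is positive and nonzero. Let $\alpha_j$ be the normalization of $z_j^2$, a state on $A\otimes K$. Then
\begin{equation}\label{product}
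\sum_jp_j\,h(\hat\tau_j,\alpha_j\otimes\hat\omega_j)^2\le8\gamma\ .
\end{equation}

\medskip\noindent{\bf Step 3: Coherence occurs only between similar labels.}
Let $(y_{ijl})_l$ be the entries in $\cB(B)$ of the block matrix $W_i\tau^{1/2}W_j^*$, and put
$$m_{ij}=\|W_i\tau^{1/2}W_j^*\|_2^2=m_{ji}\ ,\qquad h_{ij}=h(\hat\nu_i,\hat\nu_j)\ .$$
Since $W$ is an isometry,
\begin{equation}\label{margins}
\sum_{i,l}y_{ijl}^*y_{ijl}=\omega_j\ ,\qquad\sum_{j,l}y_{ijl}y_{ijl}^*=\omega_i\ ,\qquad\sum_jm_{ij}=p_i\ .
\end{equation}
The operators $\omega_{ji}=\sum_ly_{ijl}^*y_{ijl}$ decompose $\omega_j$ and have traces $m_{ij}$. By \eqref{energies} and Lemma~\ref{lm:mod}(2), $\sum_{i,j}\cE(\omega_{ji}^{1/2})\le8e$. So with $\nu_{ji}=\Lambda_j(\omega_{ji})$, \eqref{holevo} gives
$$\chi'=\sum_{i,j}m_{ij}S(\hat\nu_{ji}\|\hat\nu_j)=\sum_jp_jS(\hat\nu_j)-\sum_{i,j}m_{ij}S(\hat\nu_{ji})\le\gamma\ .$$

We now use a second competitor. For each $j$, let the family $(\zeta_{jr})_r$ consist of $(\omega_j/2)^{1/2}$, with label $j$, and of all the $y_{ijl}/\sqrt2$, with label $i$. It satisfies \eqref{admiss} by \eqref{energies} and \eqref{margins}. By \eqref{margins}, the resulting instrument $w'$ has
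$$\omega_i'=\omega_i\ ,\qquad\nu_i'=\frac12\nu_i+\frac12\sum_j\nu_{ji}\ .$$
Put $\chi''=\sum_{i,j}m_{ij}\big(S(\hat\nu_i\|\hat\nu_i')+S(\hat\nu_{ji}\|\hat\nu_i')\big)$. Then
$$\sum_ip_iS(\hat\nu_i')=\frac12\sum_ip_iS(\hat\nu_i)+\frac12\sum_{i,j}m_{ij}S(\hat\nu_{ji})+\frac{\chi''}2=\sum_ip_iS(\hat\nu_i)+\frac{\chi''-\chi'}2\ .$$
Thus $\phi(w')=\phi(w)-(\chi''-\chi')/2$. Since (1) fails, $\chi''\le3\gamma$. The triangle inequality along $\hat\nu_i,\hat\nu_i',\hat\nu_{ji},\hat\nu_j$ and \eqref{hel} now give
\begin{equation}\label{similar}
\sum_{i,j}m_{ij}h_{ij}^2\le3(\chi''+\chi')\le12\gamma\ .
\end{equation}

\medskip\noindent{\bf Step 4: Grouping the labels.}
The positive operators $N_k=\sigma^{-1/2}\Tr_A[\tau^{1/2}W_k^*W_k\tau^{1/2}]\sigma^{-1/2}$, indexed by the labels, sum to $\one$, and $m_{ik}/p_i=\Tr[\hat\nu_iN_k]$. By \eqref{hel}, it follows that
$$\sum_k\min\{m_{ik}/p_i,\,m_{jk}/p_j\}\ge1-\tfrac12\|\hat\nu_i-\hat\nu_j\|_1\ge1-h_{ij}\ .$$
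Let $a_i=\sum_k(m_{ik}/p_i)h_{ik}^2$, so that $\sum_ip_ia_i\le12\gamma$ by \eqref{similar}. Multiply $h_{ij}^2\le2h_{ik}^2+2h_{jk}^2$ by the minimum above and sum over $k$. This shows that
\begin{equation}\label{dicho}
h_{ij}\le1/2\quad\Longrightarrow\quad h_{ij}^2\le4(a_i+a_j)\ .
\end{equation}
Call $i$ {\em good} if $a_i\le1/128$. For good labels, \eqref{dicho} says that $h_{ij}\le1/2$ implies $h_{ij}\le1/4$. Hence the condition $h_{ij}\le1/4$ defines an equivalence relation $i\sim j$ on the good labels. Let each other label form a class by itself. Then
\begin{equation}\label{cut}
\sum_{i\not\sim j}m_{ij}\le2\sum_{i\ {\rm not\ good}}p_i+16\sum_{i,j}m_{ij}h_{ij}^2\lesssim\gamma\ .
\end{equation}
For a class $c$, put $p_c=\sum_{j\in c}p_j$ and $\nu_c=\sum_{j\in c}\nu_j$. By the convexity of $h^2$ and \eqref{dicho},
\begin{equation}\label{within}
\sum_c\sum_{j\in c}p_j\,h(\hat\nu_j,\hat\nu_c)^2\le\sum_c\sum_{i,j\in c}\frac{p_ip_j}{p_c}\,4(a_i+a_j)\le96\gamma\ .
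\end{equation}

\medskip\noindent{\bf Step 5: The Markov chain.}
For $j\in c$ let
$$g_j=h(\hat\nu_j,\hat\nu_c)^2+h(\hat\tau_j,\alpha_j\otimes\hat\omega_j)^2+p_j^{-1}\|(VW_j-W_jV)\sigma^{1/2}\|_2^2\ .$$
By \eqref{within}, \eqref{product} and Lemma~\ref{lm:out}, $\sum_jp_jg_j\lesssim\delta$. In each class choose a label $j(c)$ that minimizes $g_j$. Then
\begin{equation}\label{reps}
\sum_cp_c\,g_{j(c)}\lesssim\delta\ .
\end{equation}
Let $Y_c=(p_c/p_{j(c)})^{1/2}W_{j(c)}$. The polar decomposition gives $Y_c\sigma^{1/2}=U_c(p_c\hat\nu_{j(c)})^{1/2}$ with an isometry $U_c:B\to K\otimes B$. Define $Z_c=U_c\nu_c^{1/2}\sigma^{-1/2}$. Stack these operators into maps $Y$ and $Z$ from $B$ to $\widehat B=\bigoplus_cK\otimes B$. Since $Z_c^*Z_c=\sum_{j\in c}W_j^*W_j$, the map $Z$ is an isometry. By \eqref{reps},
\begin{equation}\label{ZY}
\|(Z-Y)\sigma^{1/2}\|_2^2=\sum_cp_c\,h(\hat\nu_c,\hat\nu_{j(c)})^2\lesssim\delta\ .
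\end{equation}
Because $\Psi(\sigma)=\sigma$, we have $\|(Z-Y)V\sigma^{1/2}\|_2=\|(Z-Y)\sigma^{1/2}\|_2$. So \eqref{reps} and \eqref{ZY} give
\begin{equation}\label{VZ}
\|(VZ-ZV)\sigma^{1/2}\|_2^2\lesssim\delta\ .
\end{equation}
Since $\tau_B=\sigma$, the norms in \eqref{ZY} and \eqref{VZ} do not change when $\sigma^{1/2}$ is replaced by $\tau^{1/2}$.

Let $F$ be the block diagonal part, with respect to $c$, of $(Z\tau Z^*)^{1/2}=Z\tau^{1/2}Z^*$. We have $\|Z_c\tau^{1/2}Z_{c'}^*\|_2^2=\sum_{i\in c,\,j\in c'}m_{ij}$, so \eqref{cut} gives $h(Z\tau Z^*,F^2)^2\lesssim\gamma$. Taking the block diagonal part is a channel that fixes $F^2$. Hence also $h(\bigoplus_cZ_c\tau Z_c^*,F^2)^2\lesssim\gamma$. By \eqref{AY} and \eqref{ZY},
$$h\Big(\bigoplus_cZ_c\tau Z_c^*,\ \bigoplus_cY_c\tau Y_c^*\Big)^2\lesssim\delta\ ,$$
and $Y_c\tau Y_c^*=p_c\hat\tau_{j(c)}$. Combining these estimates with \eqref{reps},
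\begin{equation}\label{KI}
h(Z\tau Z^*,\mu_0)^2\lesssim\delta\ ,\qquad{\rm where}\quad\mu_0=\bigoplus_cp_c\,\alpha_{j(c)}\otimes\hat\omega_{j(c)}\ .
\end{equation}

Let $\sR$ act on the factor $B$ of $\widehat B$. Then $\mu=\sR(\mu_0)=\bigoplus_cp_c\,\alpha_{j(c)}\otimes\sR(\hat\omega_{j(c)})$ is a Markov chain, and
$$h(Z\rho Z^*,\mu)\le h(\rho,\sR(\tau))+h\big(Z\sR(\tau)Z^*,\sR(Z\tau Z^*)\big)+h(Z\tau Z^*,\mu_0)\ .$$
By \eqref{rec}, the square of the first term is at most $5\eps^{1/2}\le5e^{1/2}$. The two states in the second term are partial traces of $ZV\tau V^*Z^*$ and $VZ\tau Z^*V^*$. By \eqref{AY}, this term is at most $\sqrt2\|(ZV-VZ)\tau^{1/2}\|_2$. Now \eqref{VZ} and \eqref{KI} give (2).
\end{proof}

\subsection{The logarithmic bound}

\begin{proof}[Proof of \eqref{main1}]
Let $L=\log(1/\eps)$. Since $\dist(\rho)^2\le2$, we may assume $s\le L$. Put $n=\lceil L/(8\log20)\rceil$ and $\gamma=2s/n$. Start from the trivial instrument, and replace $w$ by $w'$ for as long as alternative (1) of Lemma~\ref{lm:key} holds. The potential starts below $2s$ and stays nonnegative, so there are at most $n-1$ replacements. Alternative (2) therefore holds for an instrument with $\bar\omega(w)=\sigma$ and, by \eqref{eps0},
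$$e(w)\le20^{n-1}\eps_0\le\eps^{-1/8}\eps_0\lesssim s\,\eps^{1/8}\ .$$
Hence $\dist(\rho)^2\lesssim s/L+L^{3/2}\exp(-L/16)\lesssim s/L$.
\end{proof}

\subsection{The power law}

In a fixed dimension, a gap in the spectrum of $\cL$ lets us undo the growth of the energy after each step.

\begin{proof}[Proof of \eqref{main2}]
We may assume $\eps_0<1$, since otherwise \eqref{eps0} bounds $\eps$ below in terms of $d$. Take the interval $(a,b)$ of Lemma~\ref{lm:gap}, and let $P$ be the spectral projection of $\cL$ onto $[0,a]$. Put
$$\theta=(a/b)^{1/4}\ ,\qquad e_*=3a/\theta^2=3b\,\theta^2\ .$$

Let $w$ be an instrument with $e(w)\le20e_*$, and let $\xi=W\sigma^{1/2}$. Applying $P$ to each entry, we have $\|\xi-P\xi\|_2^2\le\cE(\xi)/b\le60\theta^2$ and $\cE(P\xi)\le a$. Let $\zeta$ be the column $P\xi$ with one more entry $\theta\sigma^{1/2}$, which receives a new label. Append a zero entry to $\xi$. Then $\cE(\zeta)\le a$ and $\|\zeta-\xi\|_2\lesssim\theta$.

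The operator $|\zeta|$ is invertible, so $\widetilde W=\zeta|\zeta|^{-1}$ is an isometry and defines an instrument $\tilde w$. The last column of $|\zeta^*|=\zeta|\zeta|^{-1}\zeta^*$ is $\theta\,\widetilde W\sigma^{1/2}$. By Lemma~\ref{lm:mod}(2),
$$e(\tilde w)\le\eps_0+2a/\theta^2\le e_*\ .$$
Since $|\xi|=\sigma^{1/2}$, \eqref{AY} gives $\|\widetilde W\sigma^{1/2}-\zeta\|_2=\big\||\xi|-|\zeta|\big\|_2\lesssim\theta$. Hence $\|\widetilde W\sigma^{1/2}-\xi\|_2\lesssim\theta$. So passing from $w$ to $\tilde w$ changes each of the states $\bigoplus_j\omega_j$, $\bigoplus_j\nu_j$ and $\bar\omega$ by $O(\theta)$ in trace norm. The averages of entropies in \eqref{pot} are conditional entropies of $B$ given the label. By the Alicki--Fannes inequality, $|\phi(\tilde w)-\phi(w)|\le D\theta^{1/2}$, with $D$ depending only on $d$.

Now put $n=\lceil\theta^{-1/2}\rceil$ and $\gamma=D\theta^{1/2}+2s/n$. Start from the trivial instrument, whose energy is at most $e_*$. For as long as alternative (1) of Lemma~\ref{lm:key} holds, pass from $w$ to $w'$ and then apply the construction above to $w'$. Each round keeps the energy at most $e_*$, lowers the potential by at least $2s/n$, and moves $\bar\omega$ by $O(\theta)$. So alternative (2) holds after fewer than $n$ rounds, and
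$$\dist(\rho)^2\lesssim\gamma+s\,e_*^{1/2}+n\theta\lesssim_d\theta^{1/2}=(a/b)^{1/8}\lesssim_d\eps_0^{1/(16d)}\lesssim_d\eps^{1/(64d)}\ ,$$
by Lemma~\ref{lm:gap} and \eqref{eps0}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ALT} V.~Alekseev, J.~Liu and A.~Thom, Spectral gap, internality of relative commutants, and non-hyperlinear groups, arXiv:2609.37761.

\bibitem{AF04} R.~Alicki and M.~Fannes, Continuity of quantum conditional information, {\em J. Phys. A} {\bf 37} (2004), L55--L57.

\bibitem{AY81} H.~Araki and S.~Yamagami, An inequality for Hilbert--Schmidt norm, {\em Commun. Math. Phys.} {\bf 81} (1981), 89--96.

\bibitem{BH17} F.~G.~S.~L.~Brand\~ao and A.~W.~Harrow, Quantum de Finetti theorems under local measurements with applications, {\em Commun. Math. Phys.} {\bf 353} (2017), 469--506.

\bibitem{CV17A} E.~A.~Carlen and A.~Vershynina, Recovery map stability for the Data Processing Inequality, arXiv:1710.02409.

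\bibitem{CV17B} E.~A.~Carlen and A.~Vershynina, Recovery and the Data Processing Inequality for quasi-entropies, arXiv:1710.08080.

\bibitem{CSW} M.~Christandl, N.~Schuch and A.~Winter, Entanglement of the antisymmetric state, {\em Commun. Math. Phys.} {\bf 311} (2012), 397--422.

\bibitem{C97} F.~Cipriani, Dirichlet forms and Markovian semigroups on standard forms of von Neumann algebras, {\em J. Funct. Anal.} {\bf 147} (1997), 259--300.

\bibitem{DR09} N.~Datta and R.~Renner, Smooth entropies and the quantum information spectrum, {\em IEEE Trans. Inform. Theory} {\bf 55} (2009), 2807--2815.

\bibitem{DL92} E.~B.~Davies and J.~M.~Lindsay, Non-commutative symmetric Markov semigroups, {\em Math. Z.} {\bf 210} (1992), 379--411.

\bibitem{FR15} O.~Fawzi and R.~Renner, Quantum conditional mutual information and approximate Markov chains, {\em Commun. Math. Phys.} {\bf 340} (2015), 575--611.

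\bibitem{HJPW} P.~Hayden, R.~Jozsa, D.~Petz and A.~Winter, Structure of states which satisfy strong subadditivity of quantum entropy with equality, {\em Commun. Math. Phys.} {\bf 246} (2004), 359--374.

\bibitem{ILW} B.~Ibinson, N.~Linden and A.~Winter, Robustness of quantum Markov chains, {\em Commun. Math. Phys.} {\bf 277} (2008), 289--304; arXiv:quant-ph/0611057.

\bibitem{JRSWW} M.~Junge, R.~Renner, D.~Sutter, M.~M.~Wilde and A.~Winter, Universal recovery maps and approximate sufficiency of quantum relative entropy, {\em Ann. Henri Poincar\'e} {\bf 19} (2018), 2955--2978.

\bibitem{KT13} M.~J.~Kastoryano and K.~Temme, Quantum logarithmic Sobolev inequalities and rapid mixing, {\em J. Math. Phys.} {\bf 54} (2013), 052202.

\bibitem{K24} A.~Kitaev, Almost-idempotent quantum channels and approximate $C^*$-algebras, arXiv:2405.02434.

\bibitem{KI02} M.~Koashi and N.~Imoto, Operations that do not disturb partially known quantum states, {\em Phys. Rev. A} {\bf 66} (2002), 022318.

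\bibitem{L73} E.~H.~Lieb, Convex trace functions and the Wigner--Yanase--Dyson conjecture, {\em Adv. Math.} {\bf 11} (1973), 267--288.

\bibitem{LR73} E.~H.~Lieb and M.~B.~Ruskai, Proof of the strong subadditivity of quantum-mechanical entropy, {\em J. Math. Phys.} {\bf 14} (1973), 1938--1941.

\bibitem{L75} G.~Lindblad, Completely positive maps and entropy inequalities, {\em Commun. Math. Phys.} {\bf 40} (1975), 147--151.

\bibitem{P86q} D.~Petz, Quasi-entropies for finite quantum systems, {\em Rep. Math. Phys.} {\bf 23} (1986), 57--65.

\bibitem{P86} D.~Petz, Sufficient subalgebras and the relative entropy of states of a von Neumann algebra, {\em Commun. Math. Phys.} {\bf 105} (1986), 123--131.

\bibitem{PS70} R.~T.~Powers and E.~St\o rmer, Free states of the canonical anticommutation relations, {\em Commun. Math. Phys.} {\bf 16} (1970), 1--33.

\bibitem{RRBLT} R.~Rubboli, B.~Regula, M.~Berta, L.~Lami and M.~Tomamichel, Entropic measures of quantum information, arXiv:2611.08254.

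\bibitem{SBD} R.~Salzmann, B.~Bergh and N.~Datta, Robustness of fixed points of quantum channels and application to approximate quantum Markov chains, arXiv:2405.01532.

\bibitem{T06} T.~Tao, Szemer\'edi's regularity lemma revisited, {\em Contrib. Discrete Math.} {\bf 1} (2006), 8--28.

\bibitem{U62} H.~Umegaki, Conditional expectation in an operator algebra IV, {\em K\=odai Math. Sem. Rep.} {\bf 14} (1962), 59--85.

\bibitem{W15} M.~M.~Wilde, Recoverability in quantum information theory, {\em Proc. R. Soc. A} {\bf 471} (2015), 20150338.

\end{thebibliography}

\end{document}
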